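\documentclass[notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Exact space--time scaling for a traffic model with acceleration and random braking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jha, Wiesenfeld and Laval recently used a height function to obtain scaling forms for transient jamming in rule~184, a traffic model with unit speed and no noise. We solve the scaling limit of the full Nagel--Schreckenberg model, for every maximum velocity, arbitrary initial velocities and weak random braking. We prove that, to leading order, the delay of every car is still a deterministic functional of the initial height function. The noise enters only through a semicircular kernel. On a ring of length $L$, the critical region has width $L^{-1/2}$ in the density and $L^{-1}$ in the braking probability. In this region we find the limit of the whole space--time delay field, and we compute exactly the delay distribution of a car and the two-variable scaling function of the order parameter. These limits do not depend on the maximum velocity. Without noise we also obtain the limiting statistics of elementary jams and of the relaxation time. The exponents proposed for rule~184 follow for every maximum velocity, with one correction: away from criticality the relaxation time carries a factor $\ln L$.
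\end{abstract}

\maketitle

\section{Introduction}

Near an equilibrium critical point, a finite system is described by a scaling function of two variables, the distance from criticality and the ordering field. This function is shared by a whole class of models and contains much more information than the exponents. Far from equilibrium such functions can seldom be computed, and their universality can seldom be proved.

Single-lane traffic is a natural place to try. In the Nagel--Schreckenberg (NS) model \cite{NS}, cars accelerate in unit steps up to a speed $V$ and brake at random with probability $p$. At $p=0$ there is a jamming transition at density $1/(V+1)$. Simulations indicate that braking rounds this transition \cite{Eisenblatter}, and Boccara and Fuk\'s, working with a variant of the model, identified $p$ as the field conjugate to the order parameter \cite{BF}. The stationary state is known exactly for $V=1$ \cite{SSNI}. The case $V=1$, $p=0$ is elementary cellular automaton rule~184 (ECA184).

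Exact work on the transient has concentrated on deterministic dynamics. ECA184 has long been related to surface growth and random walks \cite{KS,BelitskyFerrari}. Fuk\'s found the time-dependent flow when acceleration is instantaneous \cite{Fuks}, and Blank expressed jam lifetimes under finite acceleration as functions of the configuration \cite{Blank}. The statistics of jams in space--time were studied through random-walk arguments in Refs.~\cite{NP,Laval}. For ECA184 on a ring, Jha \emph{et al.} measured a set of critical exponents and proposed the NS model as a next step \cite{Jha25}. Jha, Wiesenfeld and Laval \cite{JWL} then recovered these exponents by continuum scaling arguments for a height function built from the initial condition. They left the scaling functions of the macroscopic observables undetermined, and their construction needs both $V=1$ and $p=0$. Since then, Biham, Hertzberg Rabinovich and Katzav \cite{BHK} have obtained exact stopping statistics of a single car on the infinite line, again for $V=1$ and $p=0$.

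Here we remove both restrictions and determine the scaling functions. The main result is Eq.~(\ref{eq:main}), which gives the delay of every car in the weakly noisy NS model in terms of the initial height function. It leads to the universal limit (\ref{eq:limit}) and to the exact formulas (\ref{eq:Psi}) and (\ref{eq:Phi}). For $V=1$, the link between noisy dynamics and last-passage percolation is well known \cite{Johansson}, as is the use of longest increasing sequences to derive variational formulas \cite{AD,Seppalainen}. For $V>1$ the obstacle is that cars remember their speed, so that one braking event can cost up to $V$ sites. We handle this with a quantity that includes the delay a car is already bound to incur.

Section~\ref{sec:bg} defines the model and derives the pathwise properties of the height function. Section~\ref{sec:stat} proves the variational formula and takes the limit $L\to\infty$. Section~\ref{sec:scal} computes the scaling functions and exponents, and Sec.~\ref{sec:disc} discusses their scope. Three appendices contain the probabilistic estimates.

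\section{Background}\label{sec:bg}

\subsection{Setup and observables}

There are $N\ge2$ cars on a ring of $L$ sites. We label them by $j\in\mathbb Z$, with car $j+1$ ahead of car $j$ and $x_{j+N}=x_j+L$. The gap in front of car $j$ is $g_j=x_{j+1}-x_j-1$. At each time $t\ge1$ all cars are updated by
\begin{equation}\label{eq:NS}
\begin{gathered}
u_j(t)=\min\{v_j(t-1)+1,\;V,\;g_j(t-1)\},\\
v_j(t)=\big(u_j(t)-\omega_j(t)\big)_+,\qquad x_j(t)=x_j(t-1)+v_j(t),
\end{gathered}
\end{equation}
where $x_+=\max(x,0)$. The braking variables $\omega_j(t)\in\{0,1\}$ have mean $p$. They are $N$-periodic in $j$, otherwise independent, and independent of the initial state.

Unless stated otherwise, the initial positions are uniform over the $\binom LN$ possibilities, and a uniformly chosen car is labeled $0$. The initial velocities in $\{0,\dots,V\}$ are arbitrary and may depend on the positions. The integer $V\ge1$ is fixed, and
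\begin{equation}
\rho=\frac NL,\qquad \rho_c=\frac1{V+1},\qquad \Delta=\rho-\rho_c .
\end{equation}
Positive constants $c,C$ may depend on $V$ and on other fixed parameters, but not on $L$, $N$, $p$ or the initial state.

The speed deficit of a car, its delay in lattice sites, and the total time lost by all cars are
\begin{equation}
d_j(t)=V-v_j(t),\qquad D_j(t)=\sum_{r=1}^t d_j(r),\qquad A(t)=\frac1V\sum_{j=0}^{N-1}D_j(t).
\end{equation}
The order parameter is the time lost per unit area of the space--time diagram,
\begin{equation}
\phi=\frac{A(T_L)}{L\,T_L},\qquad T_L=\lfloor\rho_cL\rfloor .
\end{equation}
For $p=0$, the relaxation time $T_R$ is the last time $t\ge1$ at which $\sum_{j=0}^{N-1}v_j(t)$ is below its upper bound $\min\{VN,L-N\}$. We put $T_R=0$ if there is no such time.

For ECA184 these are the observables of Ref.~\cite{JWL}, except that jams there are counted as one step longer. This changes $A$ by at most $N$ and $T_R$ by at most one. The scaling laws obtained in that paper are
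\begin{equation}\label{eq:old}
\langle\phi\rangle=L^{-\beta/\nu}g(\Delta L^{1/\nu}),\qquad
\langle T_R\rangle\sim|\Delta|^{-\gamma},\qquad
P(m)\sim m^{-\tau}F(m|\Delta|^{1/\sigma}),
\end{equation}
where $m$ is the length of an elementary jam, $\beta=1$, $\nu=\gamma=2$, $\tau=3/2$ and $\sigma=1/2$.

\subsection{Height function $H(j)$}

It is convenient to index the height by cars instead of sites. Define
\begin{equation}
H(0)=0,\qquad H(j+1)-H(j)=V-g_j(0),\qquad h_j(t)=H(j)+D_j(t).
\end{equation}
Then $H(j+N)=H(j)+(V+1)L\Delta$, and $h_{j+1}(t)-h_j(t)=V-g_j(t)$ at all times. Write $\tilde d=V-u$ for the deficit before braking. The update (\ref{eq:NS}) becomes
\begin{equation}\label{eq:def}
\begin{aligned}
\tilde d_j(t)&=\max\big\{(d_j(t-1)-1)_+,\;h_{j+1}(t-1)-h_j(t-1)\big\},\\
d_j(t)&=\min\{\tilde d_j(t)+\omega_j(t),\,V\}.
\end{aligned}
\end{equation}
Since $0\le\tilde d\le V$, we have for $t\ge1$
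\begin{equation}\label{eq:mono}
h_j(t)\ge h_{j+1}(t-1),\qquad h_j(t)\ge h_j(t-1)+\omega_j(t).
\end{equation}

These inequalities will give lower bounds. For upper bounds we must account for acceleration. A car with deficit $d$ will lose at least $(d-1)+\dots+1=\binom d2$ more sites before it regains full speed. We therefore introduce the \emph{committed height}
\begin{equation}
K_j(t)=h_j(t)+\binom{d_j(t)}2 .
\end{equation}
Its value after one step, $\hat H(j)=K_j(1)$, satisfies
\begin{equation}\label{eq:hat}
0\le\hat H(j)-H(j)\le C_V,\qquad C_V=V(V+1)/2 .
\end{equation}

Call a pair $z=(j,t)$ a \emph{node}. It is \emph{blocked} if $u_j(t)=g_j(t-1)$, and \emph{free} otherwise. Its \emph{parent} $z'$ is $(j+1,t-1)$ if it is blocked and $(j,t-1)$ if it is free. Let $t\ge2$, and let $\tilde h=h_j(t-1)+\tilde d(z)$ be the height before braking. At a free node, Eq.~(\ref{eq:def}) gives
\begin{equation}\label{eq:free}
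\tilde d(z)=(d(z')-1)_+,\qquad \tilde h+\binom{\tilde d(z)}2=K(z').
\end{equation}
At a blocked node, $\tilde h=h(z')$ and $\tilde d(z)=h_{j+1}(t-1)-h_j(t-1)$. By Eq.~(\ref{eq:mono}), $h_j(t-1)\ge h_{j+1}(t-2)$, so
\begin{equation}\label{eq:blocked}
\tilde d(z)\le d(z'),\qquad \tilde h+\binom{\tilde d(z)}2\le K(z').
\end{equation}
If $\tilde d<V$, braking adds one to both the height and the deficit, and hence adds $1+\tilde d$ to the committed height. If $\tilde d=V$, it has no effect. Thus at every node with $t\ge2$,
\begin{equation}\label{eq:K}
\boxed{K(z)\le K(z')+\omega(z)\min\{1+\tilde d(z),\,V\}.}
\end{equation}

\subsection{Elementary jams and relaxation from $H(j)$ at $p=0$}\label{sec:det}

In this subsection $p=0$. Since $d_j(t)\ge(d_j(1)-t+1)_+$, we have $h_j(V)\ge\hat H(j)$. Together with Eqs.~(\ref{eq:mono}) and (\ref{eq:K}), this gives
\begin{equation}\label{eq:sand0}
\max_{0\le k\le t-V}\hat H(j+k)\le h_j(t)\le\max_{0\le k\le t-1}\hat H(j+k).
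\end{equation}
The lower bound holds for $t\ge V$ and the upper bound for $t\ge1$.

A car that is blocked at a time $t\ge2$ stays blocked. Indeed $h_j(t)=h_{j+1}(t-1)$, so by Eq.~(\ref{eq:blocked})
\[
h_{j+1}(t)-h_j(t)=d_{j+1}(t)\ge(d_{j+1}(t-1)-1)_+\ge(d_j(t)-1)_+ .
\]
A car that is free at a time $t>V$ has therefore been free since time $2$. By Eq.~(\ref{eq:free}) it has $d_j(t)=0$ and $h_j(t)=\hat H(j)$. Blocked cars obey Eq.~(\ref{eq:blocked}), so in either case
\begin{equation}\label{eq:diag}
d_j(t)\le d_{j+1}(t-1),\qquad t>V .
\end{equation}
Each unit of deficit present at time $V$ thus travels backward by one car per step until it disappears, and no new units appear. We call these units \emph{elementary jams}. The length $m$ of a jam is the last time at which it is present, and may be infinite. For $t\ge V$ the number of jams with $m\ge t$ is
\begin{equation}
n(t)=\sum_{j=0}^{N-1}d_j(t).
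\end{equation}

To find $T_R$, call $i$ a \emph{record} if $\hat H(i)\ge\hat H(k)$ for all $k\ge i$ (when $\Delta\le0$), or for all $k\le i$ (when $\Delta>0$). The records form a nonempty $N$-periodic set. Let $R\le N$ be the largest distance between consecutive records.

For $\Delta\le0$, $T_R$ is the last time at which some $h_j$ increases. By Eq.~(\ref{eq:sand0}), the final value of $h_j$ is $\max_{i\ge j}\hat H(i)$. This maximum is first attained at the first record $i\ge j$, and the largest value of $i-j$ is $R-1$. Equation~(\ref{eq:sand0}) then gives $T_R\le R+V-1$, and also $T_R\ge R$ if $R\ge2$.

For $\Delta>0$, $T_R$ is the last time at which some car is free, that is, $h_j(t)>h_{j+1}(t-1)$. Let $k_j$ be the least $k\ge1$ with $\hat H(j+k)\ge\hat H(j)$. It is at most the distance from $j$ to the next record, with equality if $j$ is a record. Hence $\max_jk_j=R$. If car $j$ is free at a time $t>V$, then
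\[
\hat H(j)=h_j(t)>h_{j+1}(t-1)\ge\max_{1\le k\le t-V}\hat H(j+k),
\]
so $t<R+V$. Conversely, if $k_j=R>V$, Eq.~(\ref{eq:sand0}) gives $h_j(R)\ge\hat H(j)>h_{j+1}(R-1)$, so $T_R\ge R$.

We have shown that for every initial state
\begin{equation}\label{eq:TR}
\boxed{|T_R-R|\le V.}
\end{equation}

\section{Statistical formulation in the limit $L\to\infty$}\label{sec:stat}

\subsection{Last-passage description of random braking}\label{sec:lpp}

In this subsection the initial state is arbitrary and fixed, and averages are over the noise alone. We first consider times $t\le N$.

Give the node $(j,t)$ the coordinates $(a,b)=(-j,\,j+t)$. By Eq.~(\ref{eq:mono}), $h$ is nondecreasing in both $a$ and $b$. The step from a parent to its child is $(0,1)$ if the child is free and $(1,0)$ if it is blocked.

Attach to each node with $t\ge1$ the cell $(a-1,a]\times(b-1,b]$. Fill the cells with Poisson points of intensity $q=-\ln(1-p)$, independently for $0\le j<N$, and extend periodically in $j$. We realize the noise by setting $\omega=1$ exactly when the cell is occupied.

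The nodes $(j+k,0)$ and $(j,t)$ are opposite corners of a rectangle with sides $k$ and $t-k$. Let $\ell(j,t,k)$ be the largest number of Poisson points in this rectangle that form a sequence increasing in both coordinates.

A \emph{chain} is a sequence of distinct Poisson points whose nodes have times in $[1,N]$ and nondecreasing coordinates $a$ and $b$. A link between consecutive points of a chain is \emph{short} if at least one of the two node coordinates increases by less than $V$. Let $Q$ be the largest number of short links in any chain. It depends only on the Poisson points.

\emph{Lower bound.} A sequence that attains $\ell(j,t,k)$ is a chain. Delete the later point of each short link. At least $\ell(j,t,k)-Q$ points remain. Their nodes have strictly increasing $b$, all larger than that of $(j+k,0)$. At each of them Eq.~(\ref{eq:mono}) gives $h(a,b)\ge h(a,b-1)+1$. By monotonicity, for every $0\le k\le t$,
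\[
h_j(t)\ge H(j+k)+\ell(j,t,k)-Q .
\]

\emph{Upper bound.} Follow parents from $(j,t)$ back to a node $(j+k,1)$. At each node of this path with time at least $2$ and $\omega=1$, choose one Poisson point. These points form a chain. Call a point \emph{good} if it is the later end of a link that is not short. At most $Q+1$ points are not good, and by Eq.~(\ref{eq:K}) each of them raises $K$ by at most $V$.

Between a good point and its predecessor, the path makes at least $V$ free steps and meets no other braking. By Eqs.~(\ref{eq:free}) and (\ref{eq:blocked}), each free step lowers a positive deficit by one, and no blocked step raises it. So $\tilde d=0$ at a good point, which therefore raises $K$ by at most one. Moreover, both node coordinates of a good point exceed those of all earlier points and of $(j+k,0)$. Hence there are at most $\ell(j,t,k)$ good points, and
\[
h_j(t)\le K_j(t)\le H(j+k)+C_V+\ell(j,t,k)+V(Q+1).
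\]

Combining the two bounds, we have in every realization
\begin{equation}\label{eq:sand}
\Big|h_j(t)-\max_{0\le k\le t}\{H(j+k)+\ell(j,t,k)\}\Big|\le V(Q+1)+C_V .
\end{equation}

It remains to show that short links are rare. For $p=0$ we have $Q=0$. For $p>0$ set $\theta=4\sqrt q$ and $w=1/(V\theta)$, and take $p$ so small that $w\ge2$. By periodicity we need only consider chains that start at one of the $N^2$ nodes with $0\le j<N$.

For a prescribed sequence of $n+1$ nodes, the mean number of chains is $q^{n+1}$. This holds because distinct nodes of a chain have distinct times, and hence independent cells, while a node repeated $r$ times contributes the Poisson factorial moment $q^r$. The link displacements $(a_i,b_i)$ obey $\sum_i(a_i+b_i)\le N$, so that $1\le e^{\theta N}\prod_ie^{-\theta(a_i+b_i)}$. Give each short link an extra weight $w$. Since $\sum_{a\ge0}e^{-\theta a}\le2/\theta$, the sum over one link is
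\[
q\sum_{a,b\ge0}e^{-\theta(a+b)}\,w^{\mathbf 1\{\min(a,b)<V\}}
\le q\Big(\frac4{\theta^2}+\frac{4Vw}{\theta}\Big)=\frac12 .
\]
Summing over all chains gives $\langle w^Q\rangle\le1+2qN^2e^{\theta N}\le3N^2e^{\theta N}$. By Jensen's inequality,
\begin{equation}\label{eq:Q}
\langle Q\rangle\le\frac{4N\sqrt q+\ln(3N^2)}{\ln\big[1/(4V\sqrt q)\big]} .
\end{equation}
The denominator diverges as $p\to0$.

Finally, the longest increasing sequence among Poisson points of mean number $\mu$ has length close to $2\sqrt\mu$ \cite{LS,VK}. Appendix~\ref{app:poisson} shows that $\ell(j,t,k)$ may be replaced by $2\sqrt{pk(t-k)}$ in Eq.~(\ref{eq:sand}), simultaneously for all rectangles. It also extends the estimate to any fixed multiple of the time $N$. Define
\begin{equation}
\mathcal S_tH(j)=\max_{0\le k\le t}\Big\{H(j+k)+2\sqrt{p\,k(t-k)}\Big\}.
\end{equation}
We arrive at the main result. \emph{For every $V\ge1$, $s_0>0$ and $\epsilon>0$ there are $p_0>0$ and $C$ such that, for all $0\le p\le p_0$, all $L\ge N\ge2$ and all initial positions and velocities,}
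\begin{equation}\label{eq:main}
\boxed{\Big\langle\max_j\;\max_{t\le s_0N}\big|H(j)+D_j(t)-\mathcal S_tH(j)\big|\Big\rangle\le\epsilon N\sqrt p+C\ln N .}
\end{equation}
The fluctuations of $H$ are of order $\sqrt N$ and the noise term in $\mathcal S_t$ is of order $N\sqrt p$. The error is negligible compared with their sum whenever $N\to\infty$ and $p\to0$.

\subsection{Continuum limit of the delay field}

We return to random initial positions and introduce the scaling variables
\begin{equation}\label{eq:vars}
\lambda_L=(V+1)\,\Delta\sqrt{\frac LV},\qquad
\kappa_L=\frac2{V+1}\sqrt{\frac{pL}V}.
\end{equation}
By the \emph{critical window} we mean any limit $L\to\infty$ in which $\lambda_L\to\lambda\in\mathbb R$ and $\kappa_L\to\kappa\in[0,\infty)$.

Interpolate $H$ linearly and write
\begin{equation}
\frac{H(Ny)}{\sqrt{VL}}=B_L(y)+\lambda_Ly .
\end{equation}
The function $B_L$ has period one. Let $B$ be the periodic extension of a standard Brownian bridge on $[0,1]$. Appendix~\ref{app:bridge} shows that, whenever $L\to\infty$ and $\Delta\to0$,
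\begin{equation}\label{eq:bridge}
B_L\Rightarrow B,\qquad \big\langle\max_yB_L(y)^2\big\rangle\le C .
\end{equation}
Here $\Rightarrow$ denotes convergence in distribution, with the topology of locally uniform convergence for functions.

In the critical window, $2N\sqrt p/\sqrt{VL}\to\kappa$. Since $\epsilon$ is arbitrary, the left side of Eq.~(\ref{eq:main}) is $o(\sqrt L)$. After rescaling, $\mathcal S_tH$ is a maximum over a grid of mesh $1/N$. Removing the grid has a vanishing effect because the functions $B_L$ are tight, and the resulting maximum is continuous in the uniform norm. Therefore, \emph{in the critical window, for every $V$ and any initial velocities,}
\begin{equation}\label{eq:limit}
\boxed{\frac{D_{\lfloor Ny\rfloor}(\lfloor Ns\rfloor)}{\sqrt{VL}}\;\Rightarrow\;
\mathcal D(y,s)=\max_{0\le r\le s}\Big\{B(y+r)-B(y)+\lambda r+\kappa\sqrt{r(s-r)}\Big\}}
\end{equation}
as a function of $(y,s)$. The moment bounds in Eqs.~(\ref{eq:main}) and (\ref{eq:bridge}) give uniform integrability, so the means converge too. By the cyclic symmetry of the bridge, the law of $\mathcal D(y,s)$ does not depend on $y$.

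\subsection{Observables from $H(j)$}

\subsubsection{Microscopic distribution of elementary jams}

Let $p=0$. Let $f_L(s)$ be the mean delay per car at time $Ns$, divided by $\sqrt{VL}$ and linearly interpolated. Its slope just before $s=t/N$ is $\langle n(t)\rangle/\sqrt{VL}$. By Eq.~(\ref{eq:diag}), $f_L$ is concave for $s\ge V/N$. By Eq.~(\ref{eq:limit}), it converges to $f(s)=\langle\max_{0\le r\le s}(B(r)+\lambda r)\rangle$.

Kac's identity \cite{Kac} states that the partial sums $S_k$ of integrable exchangeable variables satisfy $\langle\max_{0\le k\le n}S_k\rangle=\sum_{k=1}^n\langle(S_k)_+\rangle/k$. Apply it to $B(r)+\lambda r$ on a grid, and refine the grid. For $0<s<1$ this gives
\[
f(s)=\int_0^s\big\langle(B(r)+\lambda r)_+\big\rangle\frac{dr}r,\qquad
f'(s)=\Big\langle\Big(\lambda+Z\sqrt{(1-s)/s}\Big)_+\Big\rangle ,
\]
where $Z$ is a standard Gaussian. When concave functions converge to a differentiable limit, their slopes converge. Hence $\langle n(\lceil Ns\rceil)\rangle/\sqrt{VL}\to f'(s)$. Differentiating $f'$, we find that in the critical window, for $0<s_1<s_2<1$,
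\begin{equation}\label{eq:jams}
\boxed{\frac{\big\langle\#\{\text{jams with }s_1N\le m<s_2N\}\big\rangle}{\sqrt{VL}}\to
\int_{s_1}^{s_2}\frac{e^{-\lambda^2s/[2(1-s)]}}{\sqrt{8\pi s^3(1-s)}}\,ds .}
\end{equation}

\subsubsection{Total delay}

For any $\kappa\ge0$, summing Eq.~(\ref{eq:limit}) over the cars gives
\begin{equation}\label{eq:A}
\boxed{\frac{(V+1)\sqrt V}{L^{3/2}}\,A(\lfloor Ns\rfloor)\Rightarrow\int_0^1\mathcal D(y,s)\,dy,\qquad
\sqrt{VL}\;\phi\Rightarrow\int_0^1\mathcal D(y,1)\,dy .}
\end{equation}
At $\lambda=\kappa=0$ and $s\ge1$ the limit is $\int_0^1(\max B-B)\,dy$. By Vervaat's theorem \cite{Vervaat}, this is distributed as the area under a standard Brownian excursion, which is the Airy law \cite{MC}. This agrees with the picture for ECA184 in Refs.~\cite{Laval,JWL}.

With noise, the same law appears throughout the window. For $\kappa>0$ the function $\lambda r+\kappa\sqrt{r(1-r)}$ has a smooth interior maximum, at $r_*$ say, with value
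\begin{equation}\label{eq:E}
E(\lambda,\kappa)=\tfrac12\Big(\lambda+\sqrt{\lambda^2+\kappa^2}\Big).
\end{equation}
Thus $\lambda r+\kappa\sqrt{r(s-r)}$ never exceeds $sE$, and it equals $sE-O(1/s)$ for $|r-sr_*|\le1$. That interval contains a full period of $B$, so
\begin{equation}
\lim_{s\to\infty}\Big[\int_0^1\mathcal D(y,s)\,dy-sE(\lambda,\kappa)\Big]=\int_0^1(\max B-B)\,dy .
\end{equation}
The transient excess over linear growth is therefore Airy distributed for every $\lambda$ and every $\kappa>0$.

\subsubsection{Relaxation time}

Let $p=0$. Equation~(\ref{eq:TR}) reduces $T_R$ to the largest gap between records, which is analyzed in Appendix~\ref{app:records}. Let $\Lambda(|\lambda|)$ be the length of the longest interval on which $B(y)+|\lambda|y$, $y\in\mathbb R$, stays below its past supremum. Lengths of this kind also describe the largest block in the parking problem \cite{CL}. In the critical window,
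\begin{equation}\label{eq:TRwin}
\boxed{(V+1)\,T_R/L\Rightarrow\Lambda(|\lambda|),\qquad\Lambda(0)=1 .}
\end{equation}
If instead $N/L\to\rho_0\in(0,1)$ with $\rho_0\ne\rho_c$, then in probability and in mean
\begin{equation}\label{eq:TRlog}
\boxed{\frac{T_R}{\ln L}\to\frac1{I(\rho_0)},\qquad
I(\rho)=\ln\frac{\rho_c}{\rho}+V\ln\frac{1-\rho_c}{1-\rho}.}
\end{equation}

\section{Scaling functions and critical exponents}\label{sec:scal}

\subsection{Exact scaling functions}

The rescaled delay of one car at time $T_L$ converges in distribution to
\[
M=\max_{0\le r\le1}\Big\{B(r)+\lambda r+\kappa\sqrt{r(1-r)}\Big\}\ge\lambda_+ .
\]
We compute its law by combining a change of drift with Shepp's method for square-root boundaries \cite{Shepp}. These tools are classical, and closely related crossing problems are solved in Refs.~\cite{Kahale,AP}.

Write $B(r)=-(1-r)W(r')$, where $r'=r/(1-r)$ and $W$ is a standard Brownian motion. For $x>\lambda_+$, the event $M\ge x$ says that $x+(x-\lambda)r'+W(r')\le\kappa\sqrt{r'}$ for some $r'$. Rescaling time by $x^2$ gives
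\begin{equation}\label{eq:law}
P(M\ge x)=\Psi_\kappa\big(x(x-\lambda)\big),
\end{equation}
where, for real $\zeta$,
\[
\Psi_\kappa(\zeta)=P\big(1+\zeta r+W(r)\le\kappa\sqrt r\ \text{ for some }r\ge0\big).
\]
The density thus enters only through the combination $x(x-\lambda)$.

Let $U$ be the first time at which $1+W(r)=\kappa\sqrt r$. It is almost surely positive and finite. The Cameron--Martin formula at the stopping time $U$ gives
\begin{equation}\label{eq:CM}
\Psi_\kappa(\zeta)=\big\langle e^{\zeta W(U)-\zeta^2U/2}\big\rangle
=e^{-\zeta}\big\langle e^{\kappa\zeta\sqrt U-\zeta^2U/2}\big\rangle .
\end{equation}
For $\operatorname{Re}\alpha>0$ introduce the parabolic cylinder integral
\[
G_\alpha(\kappa)=\int_0^\infty r^{\alpha-1}e^{\kappa r-r^2/2}\,dr .
\]
Multiplying Eq.~(\ref{eq:CM}) by $\zeta^{\alpha-1}e^\zeta$ and integrating gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\zeta^{\alpha-1}e^\zeta\,\Psi_\kappa(\zeta)\,d\zeta=\langle U^{-\alpha/2}\rangle\,G_\alpha(\kappa).
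\end{equation}
A Brownian motion with negative drift surely reaches zero, so $\Psi_\kappa(-\zeta)=1$ for $\zeta>0$. Equation~(\ref{eq:CM}) then reads $e^{-\zeta}=\langle e^{-\kappa\zeta\sqrt U-\zeta^2U/2}\rangle$. Integrating against $\zeta^{\alpha-1}$ gives
\[
\Gamma(\alpha)=\langle U^{-\alpha/2}\rangle\,G_\alpha(-\kappa).
\]
For real $\alpha$ all integrands are positive, and the last identity shows that the moment is finite. Both identities then extend to $\operatorname{Re}\alpha>0$ by Fubini's theorem. In particular $G_\alpha(-\kappa)\ne0$ there.

On the line $\operatorname{Re}\alpha=1$ the moment is bounded. The factor $G_\alpha(\kappa)$ decays faster than any power on this line, since it is the Fourier transform of a Schwartz function of $\ln r$. Also $\Psi_\kappa$ is continuous, by Eq.~(\ref{eq:CM}) and bounded convergence. We may therefore invert Eq.~(\ref{eq:mellin}). For $\zeta>0$,
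\begin{equation}\label{eq:Psi}
\boxed{\Psi_\kappa(\zeta)=\frac{e^{-\zeta}}{2\pi i}\int_{1-i\infty}^{1+i\infty}
\Gamma(\alpha)\,\frac{G_\alpha(\kappa)}{G_\alpha(-\kappa)}\,\zeta^{-\alpha}\,d\alpha .}
\end{equation}

By Eq.~(\ref{eq:A}) and the convergence of means, $\sqrt{VL}\langle\phi\rangle\to\langle M\rangle$. Integrate Eq.~(\ref{eq:law}) over $x>\lambda_+$ and substitute $\zeta=x(x-\lambda)$. \emph{In the critical window, for every $V$ and any initial velocities,}
\begin{equation}\label{eq:Phi}
\boxed{\sqrt{VL}\,\langle\phi\rangle\to\Phi(\lambda,\kappa)=\lambda_++\int_0^\infty\frac{\Psi_\kappa(\zeta)}{\sqrt{\lambda^2+4\zeta}}\,d\zeta .}
\end{equation}

At $\kappa=0$, Eq.~(\ref{eq:Psi}) gives $\Psi_0(\zeta)=e^{-2\zeta}$, the familiar law for the maximum of a bridge. Then
\begin{equation}\label{eq:Phi0}
\Phi(\lambda,0)=\lambda_++\sqrt{\frac\pi8}\;e^{\lambda^2/2}\operatorname{erfc}\Big(\frac{|\lambda|}{\sqrt2}\Big).
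\end{equation}
The undetermined function in Eq.~(\ref{eq:old}) is the special case $g(x)=\Phi(2x,0)$.

\subsection{Critical exponents}

Equations~(\ref{eq:vars}) and (\ref{eq:Phi}) give $\nu=2$ and $\beta/\nu=1/2$. They also fix the crossover scale of the noise. Evaluate the expression defining $M$ at the position of the maximum of $B$, which is uniformly distributed. This gives $\Phi(0,\kappa)\ge\Phi(0,0)+\pi\kappa/8$. Braking therefore changes the critical delay at leading order as soon as $p$ is of order $1/L$, while it is negligible if $pL\to0$.

Equation~(\ref{eq:main}) also applies outside the window. Let $\Delta\to0$ and $p\to0$ with $L(\Delta^2+p)\to\infty$. By Eq.~(\ref{eq:bridge}), replacing $H$ by a straight line of slope $(V+1)\Delta/\rho$ changes the mean delay per car by $O(\sqrt L)$. The remaining maximum is evaluated as in Eq.~(\ref{eq:E}), and
\begin{equation}\label{eq:eos}
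\langle\phi\rangle=\frac1{2V}\left[(V+1)\Delta+\sqrt{(V+1)^2\Delta^2+\frac{4p}{(V+1)^2}}\,\right]+o\big(|\Delta|+\sqrt p\big).
\end{equation}
Thus $\langle\phi\rangle\simeq(V+1)\Delta/V$ for $p=0$ and $\Delta>0$, so $\beta=1$. At $\Delta=0$ we have $\langle\phi\rangle\simeq p^{1/\delta}/[V(V+1)]$ with $\delta=2$. For $V=1$, Eq.~(\ref{eq:eos}) agrees with the expansion of $\rho-J$, where $J=\frac12[1-\sqrt{1-4(1-p)\rho(1-\rho)}]$ is the known stationary flow \cite{SSNI}. The value $\delta=2$ agrees with the numerical estimate of Ref.~\cite{BF} for the stationary state of a related model.

For small $s=m/N$, the density in Eq.~(\ref{eq:jams}) is proportional to
\[
m^{-3/2}\exp\Big[-\frac{(V+1)^3}{2V}\Delta^2m\Big],
\]
so $\tau=3/2$ and $\sigma=1/2$. The same constant appears in the expansion $I(\rho)=(V+1)^3\Delta^2/(2V)+O(\Delta^3)$. By Eq.~(\ref{eq:TRlog}),
\begin{equation}
\lim_{L\to\infty}\frac{\langle T_R\rangle}{\ln L}\simeq\frac{2V}{(V+1)^3}\,\Delta^{-2}\qquad(\Delta\to0).
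\end{equation}
Hence $\gamma=2$ is the exponent of the coefficient of $\ln L$. For every $V$ we have
\begin{equation}
\boxed{\beta=1,\qquad\nu=\gamma=2,\qquad\tau=\tfrac32,\qquad\sigma=\tfrac12,\qquad\delta=2 .}
\end{equation}

\section{Summary and discussion}\label{sec:disc}

We have shown that the description of transient jamming by a static height function extends from ECA184 to the NS model with any fixed maximum velocity and weak braking. Bounded acceleration does not affect the scaling limit. Braking does affect it, but it averages out and leaves only the semicircular term in Eq.~(\ref{eq:limit}). All the randomness that survives comes from the initial positions. The maximum velocity enters only through explicit scale factors. The limit even satisfies $\Phi(\lambda,\kappa)-\Phi(-\lambda,\kappa)=\lambda$, a particle--hole symmetry that the microscopic rule lacks for $V>1$.

Two statements of Ref.~\cite{JWL} need to be qualified. First, at fixed $\Delta\ne0$ the mean relaxation time has no finite limit as $L\to\infty$. It is the largest of order $L$ lifetimes with exponential tails, and grows like $\ln L$. Second, the law $\langle A\rangle\sim|\Delta|^{-3}$ obtained there holds at fixed $\lambda$, that is, for rings of length $L\propto\Delta^{-2}$. In the dilute tail of the window, Eq.~(\ref{eq:Phi0}) gives $\Phi\simeq1/(2|\lambda|)$, which corresponds to $\langle A\rangle\simeq L/[2(V+1)^2|\Delta|]$.

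Our results require $p\to0$ and say nothing about a possible transition at fixed $p>0$. The results on elementary jams and on $T_R$ are for $p=0$, since noise creates new jams forever. We have not studied how elementary jams group into connected clusters. On the other hand, Eq.~(\ref{eq:main}) holds for every initial state. It can therefore be applied directly to correlated initial conditions or to prescribed platoons.

\appendix

\section{Completion of the proof of Eq.~(\ref{eq:main})}\label{app:poisson}

\subsection{Times up to $N$}

Let $\ell_n$ be the length of the longest increasing sequence among $n$ independent uniform points in a rectangle, and let $M_n$ be its median. We use two published results. First, $M_n/\sqrt n\to2$ \cite{LS,VK}. Second, Talagrand's inequality (Ref.~\cite{Talagrand}, Sec.~7.1) gives, for $r>0$,
\[
P(|\ell_n-M_n|\ge r)\le4\exp\Big[-\frac{r^2}{4(M_n+r)}\Big].
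\]
Fix $\epsilon>0$. Then $|M_n-2\sqrt n|\le\epsilon\sqrt n/2+C$, and for $r\ge\epsilon\sqrt n/2$ the right side above is at most $4e^{-cr}$. Hence $P(|\ell_n-2\sqrt n|>\epsilon\sqrt n+r)\le Ce^{-cr}$ for all $n$ and all $r\ge0$.

A Poisson variable $\mathcal N$ of mean $\mu$ satisfies $P(|\sqrt{\mathcal N}-\sqrt\mu|\ge r)\le2e^{-r^2}$, by the Chernoff bound. It follows that for all $\mu,r\ge0$,
\begin{equation}\label{eq:conc}
P\big(|\ell_{\mathcal N}-2\sqrt\mu|>\epsilon\sqrt\mu+r\big)\le Ce^{-cr}.
\end{equation}

For $t\le N$, the rectangle defining $\ell(j,t,k)$ involves at most $N$ consecutive cars, so its cells are independent. Equation~(\ref{eq:conc}) applies with $\mu=qk(t-k)\le qN^2$. Up to periodicity there are at most $N(N+1)^2$ rectangles. A union bound and integration over $r$ give
\[
\Big\langle\max_{j,\;k\le t\le N}\big|\ell(j,t,k)-2\sqrt{qk(t-k)}\big|\Big\rangle\le\epsilon N\sqrt q+C\ln N .
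\]
Since $q/p\to1$ as $p\to0$, replacing $q$ by $p$ costs at most $\epsilon N\sqrt p$ for small $p$. By Eq.~(\ref{eq:Q}), we also have $V\langle Q\rangle\le\epsilon N\sqrt p+C\ln N$ for small $p$. Inserting these bounds in Eq.~(\ref{eq:sand}) and renaming $\epsilon$ proves Eq.~(\ref{eq:main}) for $s_0\le1$.

\subsection{Longer times}

Let $\|\cdot\|$ be the supremum norm over $j$. Clearly $\|\mathcal S_tH-\mathcal S_tH'\|\le\|H-H'\|$. For $t=t_1+t_2$ and $k=k_1+k_2$, the Cauchy--Schwarz inequality gives
\[
\sqrt{k_1(t_1-k_1)}+\sqrt{k_2(t_2-k_2)}\le\sqrt{k(t-k)},
\]
with equality at $k_i=kt_i/t$. Rounding $k_1$ down and $k_2$ up changes each $k_i(t_i-k_i)$ by at most $t_i$. Therefore $\|\mathcal S_{t_2}\mathcal S_{t_1}H-\mathcal S_tH\|\le4\sqrt{pt}$. For an integer $i\ge1$ and $t\le N$ we obtain
\begin{align*}
\|h(iN+t)-\mathcal S_{iN+t}H\|\le{}&\|h(iN+t)-\mathcal S_th(iN)\|\\
&+\|h(iN)-\mathcal S_{iN}H\|+4\sqrt{p(i+1)N}.
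\end{align*}
The state at time $iN$ is an admissible initial state, whose height function is $h(iN)$ up to a constant. The later noise is independent of it. So the case $s_0=1$ bounds the mean of the first term, maximized over $t\le N$. The last term is at most $\epsilon N\sqrt p+4(i+1)/\epsilon$. Induction over $i\le s_0$, and renaming $\epsilon$, completes the proof.

\section{Convergence of the height function}\label{app:bridge}

The initial gaps $(g_0,\dots,g_{N-1})$ are uniform over the nonnegative integer vectors with sum $L-N$. Equivalently, they are independent geometric variables, $P(g=r)=\rho(1-\rho)^r$, conditioned on this sum. The geometric law has mean $\bar g=(L-N)/N$ and variance $(1-\rho)/\rho^2$. For $\rho$ bounded away from $0$ and $1$, Stirling's formula shows that the conditioning event has probability
\begin{equation}\label{eq:cond}
\binom{L-1}{N-1}\rho^N(1-\rho)^{L-N}\ge cN^{-1/2}.
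\end{equation}

The increments of $B_L$ are $\xi_i=(\bar g-g_i)/\sqrt{VL}$. They are exchangeable and sum to zero. By Theorem~24.1 of Ref.~\cite{Billingsley}, the partial sums of such an array converge to the Brownian bridge provided that $\sum_i\xi_i^2\to1$ and $\max_i|\xi_i|\to0$ in probability.

As $\Delta\to0$, we have $N(1-\rho)/(\rho^2VL)\to1$. For independent gaps, a fixed deviation in either condition has probability $O(1/N)$, by Chebyshev's inequality and the geometric tail. By Eq.~(\ref{eq:cond}), its conditional probability is $O(N^{-1/2})$. This proves $B_L\Rightarrow B$.

For the moment bound, the conditioned law satisfies $P(g_0\ge r)\le[(L-N)/(L-1)]^r$, so $\langle\xi_0^2\rangle\le C/N$. Put $S_k=B_L(k/N)$. Exchangeability and $S_N=0$ imply that $\langle S_k^2\rangle=k(N-k)\langle\xi_0^2\rangle/(N-1)\le C$, and that $S_k/(N-k)$ is a martingale for $k<N$. Doob's inequality gives $\langle\max_{k\le N/2}S_k^2\rangle\le C$. Reversing the order of the gaps gives the same bound for $k\ge N/2$. This proves Eq.~(\ref{eq:bridge}).

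\section{The largest gap between records}\label{app:records}

If $\Delta\le0$, reflect $j\to-j$. This preserves the law of $B$. We may thus assume that $H$ has nonnegative drift and that a record is a point at least as high as all earlier ones.

\subsection{Critical window}

By Eqs.~(\ref{eq:hat}) and (\ref{eq:bridge}) and the Skorokhod representation, we may assume that $\hat H(Ny)/\sqrt{VL}$ converges almost surely, locally uniformly, to $Y(y)=B(y)+|\lambda|y$. Let
\[
\mathcal R=\{y:\ Y(y)\ge Y(r)\text{ for all }r\le y\}.
\]
Every limit point of rescaled discrete records lies in $\mathcal R$. We now prove the converse.

Call $y\in\mathcal R$ \emph{strict} if $Y(y)>Y(r)$ for $y-1<r<y$. For such a point, maximize $\hat H$ over the $N$ integers in $(Ny-N,Ny]$. Because the drift is nonnegative, a maximizer is a discrete record. After rescaling, it can accumulate only at $y$ or $y-1$. By periodicity, $y$ is a limit of rescaled discrete records.

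If $y\in\mathcal R$ is not strict, then $Y$ has a local maximum of height $Y(y)$ in $(y-1,y)$. On any rational interval of length less than one, the law of the increments of $Y$ is absolutely continuous with respect to Wiener measure. So almost surely two local maxima at distance less than one have different heights, and $y$ is not a local maximum. The first passage points to levels just above $Y(y)$ are then strict records that converge to $y$.

The rescaled record sets therefore converge to $\mathcal R$ in the Hausdorff distance. The largest gap of a periodic closed set is twice the maximal distance to that set, so it converges as well. For $\lambda=0$, $\mathcal R$ consists of the translates of the unique maximum point of the bridge, and $\Lambda(0)=1$. With Eq.~(\ref{eq:TR}), this proves Eq.~(\ref{eq:TRwin}).

\subsection{Away from criticality}

The argument follows the pattern of the Erd\H{o}s--R\'enyi law \cite{ER}. The geometric law with parameter $\rho_c$ has mean $V$. Its relative entropy with respect to the geometric law with parameter $\rho$ is $I=I(\rho)$, which converges to $I(\rho_0)>0$.

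If $i$ and $i+k+1$ are consecutive records, then $k<N$ and $\hat H(i+k)\le\hat H(i)$. Hence $H(i+k)-H(i)\le C_V$. For independent gaps, the Chernoff bound shows that this has probability at most $Ce^{-kI}$.

For $k\le N/2$, conditioning on the sum multiplies this probability by at most a constant. The reason is Eq.~(\ref{eq:cond}), together with the local limit bound $CN^{-1/2}$ on the point probabilities of the sum of the other $N-k$ gaps. For $k>N/2$ the factor is at most $C\sqrt N$. Summing over $i$ and over $k\ge t$,
\begin{equation}\label{eq:tail}
P(R>t)\le CNe^{-tI}+CN^{3/2}e^{-NI/2}.
\end{equation}

For the lower bound, fix $0<\epsilon<1$ and consider the event
\[
H(i+r)-H(i)<-C_V\quad\text{for all }\ \epsilon k\le r\le k .
\]
On this event none of these points $i+r$ is a record, so $R\ge(1-\epsilon)k$. Choose $\rho'$ on the opposite side of $\rho_c$ from $\rho_0$, so close to $\rho_c$ that its relative entropy with respect to $\rho$ is below $I+\epsilon/2$. For independent gaps with parameter $\rho'$ the drift is negative. By the law of large numbers, with probability tending to one the event occurs and the log-likelihood ratio of the $k$ gaps is at most $k(I+\epsilon)$. For independent gaps with parameter $\rho$, the event therefore has probability at least $\frac12e^{-k(I+\epsilon)}$ when $k$ is large.

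Take $k=\lfloor(1-\epsilon)\ln N/(I+\epsilon)\rfloor$. The probability that the event fails in all $\lfloor N/k\rfloor$ disjoint blocks is at most $\exp(-cN^\epsilon/\ln N)$. By Eq.~(\ref{eq:cond}), it still tends to zero after conditioning. Letting $\epsilon\to0$ and using Eq.~(\ref{eq:tail}), we get $R/\ln L\to1/I(\rho_0)$ in probability. Equation~(\ref{eq:tail}) and $R\le N$ give uniform integrability. With Eq.~(\ref{eq:TR}), this proves Eq.~(\ref{eq:TRlog}).

\end{document}
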